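\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dg}{\,d\gamma}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Definition}[Proposition]{Definition}

\title{Sharp decay of all convex entropies for hypocoercive Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
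We determine the decay of relative entropies along Fokker-Planck equations with linear drift and possibly degenerate diffusion. The generating function $\psi$ of the entropy is only assumed to be convex. We first show that, at each time, the best constant in the decay estimate depends on the equation only through the propagator norm $h(t)$ of the drift ODE. It equals $h(t)^2$ for the admissible entropies of the Bakry-\'Emery method, and admissibility is necessary if this is to hold for all masses.

For arbitrary $\psi$ we bound the best constant from above and below by an explicit scalar modulus, with absolute constants. This yields a necessary and sufficient condition for exponential decay, and the sharp rate, for every convex entropy. Finally, we extend the upper bound to kinetic Fokker-Planck equations with non-quadratic potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

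We study how fast solutions of degenerate Fokker-Planck equations approach equilibrium, when the distance is measured by a relative entropy. Our main object is
\begin{equation}\label{FP}
 \partial_t f=\div(D\nabla f+Cxf),\qquad f(0)=f_0\in L^1(\R^d),\qquad \int_{\R^d} f_0\,dx=1,
\end{equation}
with constant real matrices $C$ and $D=D^T\ge0$. The kinetic Fokker-Planck equation with a harmonic potential is of this form. Following Arnold and Erb \cite{AE}, we impose \emph{condition (A)}:
\begin{itemize}
\item $\ker D$ contains no non-trivial $C^T$-invariant subspace;
\item $\mu:=\min\{\Re\lambda\,|\,\lambda\in\sigma(C)\}>0$.
\end{itemize}
The steady state $f_\infty$ is then the centred Gaussian whose covariance $K>0$ solves $2D=CK+KC^T$ (Theorem 3.1 of \cite{AE}). A convex function $\psi\ge0$ with $\psi(1)=0$ generates the relative entropy
\[
 e_\psi(f):=\int_{\R^d}\psi\Big(\frac f{f_\infty}\Big)f_\infty\,dx .
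\]
It is called \emph{admissible} if $\psi\in C(\R_0^+)\cap C^4(\R^+)$, $\psi''>0$, and
\begin{equation}\label{adm}
 (\psi''')^2\le\tfrac12\psi''\psi^{IV}\quad\text{on }\R^+ .
\end{equation}
Such entropies lie between the logarithmic and the quadratic one. The main result of \cite{AE} (Theorem 4.9) states that, for admissible $\psi$ and $f_0\ge0$,
\begin{equation}\label{AEest}
 e_\psi(f(t))\le c\,e^{-2\mu t}e_\psi(f_0),\qquad t\ge0,
\end{equation}
with a non-optimal constant $c$. If an eigenvalue with real part $\mu$ is defective, $\mu$ has to be replaced by $\mu-\eps$.

This estimate has since been refined in two ways. Monmarch\'e \cite{Mo} and Arnold, Einav and W\"ohrer \cite{AEW} replaced the $\eps$-loss by the correct polynomial factor. For the quadratic entropy, Arnold, Schmeiser and Signorello \cite{ASS} found the best constant at each time, extending a computation of Gadat and Miclo \cite{GM}. It is $h(t)^2$, where
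\begin{equation}\label{hdef}
 h(t):=\big\|K^{-1/2}e^{-Ct}K^{1/2}\big\|_2 .
\end{equation}

All these results concern entropies that satisfy \eqref{adm}, i.e.\ for which $1/\psi''$ is concave. The same hypothesis underlies the $\Phi$-Sobolev inequalities in \cite{AMTU,Ch} and the bounds on contraction coefficients of general divergences in \cite{KO}. The recent paper \cite{ACM} characterises, also for nonlinear diffusions, the entropies to which the Bakry-\'Emery method applies. Particular non-admissible functionals, such as R\'enyi divergences of higher order, can be treated by hypercontractivity (see e.g.\ \cite{LL}). But we are not aware of a result that decides which convex entropies decay exponentially, and at which rate, even for the one-dimensional Ornstein-Uhlenbeck equation.

Here we answer this question without any hypothesis on $\psi$ beyond convexity. Let $\eta_\psi(t)$ be the best constant in $e_\psi(f(t))\le\eta_\psi(t)e_\psi(f_0)$. We introduce the scalar quantities
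\begin{equation}\label{Edef}
 \E(a,R):=\psi\Big(1-a+\frac a{S_R}\Big)+\frac{\psi(1-a+aS_R)}{S_R},\qquad S_R:=e^{R+R^2},
\end{equation}
for $a\in\R$, $R>0$, and the modulus $\omega_\psi(\lambda):=\sup_{a,R}\E(a,\lambda R)/\E(a,R)$ (see Definition \ref{omegadef} for the conventions). Our main estimate is
\begin{equation}\label{mainintro}
 \tfrac12\,\omega_\psi\Big(\frac{h(t)}{c_0}\Big)\le\eta_\psi(t)\le c_0\int_\R\omega_\psi\big(c_0h(t)(1+|\zeta|)^2\big)\dg(\zeta),\qquad t>0,
\end{equation}
where $\gamma$ is the standard Gaussian measure. The constant $c_0$ is independent of $\psi$, $C$, $D$ and $d$.

The proof does not differentiate the entropy in time. We first compare $f(t)$, in the sense of rearrangements, with a solution of a one-dimensional symmetric equation. Then we split the Mehler kernel and show that the worst initial states are essentially those for which $f_0/f_\infty$ takes two values. Up to a factor of at most $2$, their entropies are the numbers $\E(a,R)$.

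The new results are:
\begin{enumerate}
\item the estimate \eqref{mainintro}, and with it the sharp decay rate of \emph{every} convex entropy (Theorems \ref{main} and \ref{rate});
\item a necessary and sufficient condition on $\psi$ for \eqref{AEest}. For non-negative solutions and finite $\psi$ that are comparable to $(s-1)^2$ near $s=1$, it says that $\psi(s)/(s\ln s)$ is almost increasing for large $s$ (Corollary \ref{explicit});
\item the exact value $\eta_\psi(t)=h(t)^2$ for all admissible entropies, together with a converse (Theorem \ref{admthm});
\item the same upper bound for kinetic equations with non-quadratic potentials, with an exponential in place of $h$ (Theorem \ref{kinthm}).
\end{enumerate}
For non-admissible $\psi$ we reduce the exact value of $\eta_\psi(t)$ to a one-dimensional variational problem, but we do not solve that problem in closed form.

In Section \ref{sec:prelim} we fix the notation, and Section \ref{sec:comp} contains the reduction to one dimension. Section \ref{sec:adm} treats admissible entropies. The upper bound in \eqref{mainintro} is proved in Section \ref{sec:general}. Section \ref{sec:sharp} gives the lower bound, the decay rates and examples; there we also answer a question left open in \S6 of \cite{AE}. Section \ref{sec:kin} deals with nonlinear drift.

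\section{Solutions, entropies, and rearrangements}\label{sec:prelim}

\begin{Definition}
A \emph{generating function} is a lower semicontinuous convex function $\psi:\R\to[0,\infty]$ with $\psi(1)=0$.
\end{Definition}

The normalisation is harmless, since subtracting a supporting line at $1$ changes the entropy of states with unit mass only by a constant. Functions given on $\R_0^+$ are extended by $+\infty$, so that finite entropy forces $f_0\ge0$. If $\psi$ is finite for negative arguments, signed solutions are included. We use the convention $0\cdot\infty=0$.

The solution of \eqref{FP} is obtained by transporting $f_0$ with the transition kernel of $dX=-CX\,dt+\sqrt{2D}\,dW$. After the substitution $x\mapsto K^{-1/2}x$ we may and shall assume $K=\Id$. Then this kernel is
\begin{equation}\label{kernel}
 \sP_t(x,\cdot)=\mathcal N(Ax,\Id-AA^T),\qquad A:=e^{-Ct},\qquad h(t)=\|A\|_2 .
\end{equation}
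Under condition (A), the matrix $\Id-AA^T=2\int_0^te^{-Cs}De^{-C^Ts}ds$ is positive definite for $t>0$ (cf.\ \S2 of \cite{AE}). Hence $0<h(t)<1$, and by continuity $h$ takes all values in $(0,1)$. The Jordan form of $C$ gives
\begin{equation}\label{hasym}
 h(t)\asymp(1+t)^ne^{-\mu t},
\end{equation}
where $n+1$ is the size of the largest Jordan block with $\Re\lambda=\mu$. Here and below, $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to positive constants.

Let $\varphi$ and $\Phi$ be the density and the distribution function of $\gamma$. For $0<\rho\le1$ we put $\bar\rho:=\sqrt{1-\rho^2}$ and recall the Mehler operators on $L^1(\R,\gamma)$,
\[
 T_\rho w(y):=\int_\R w(\rho y+\bar\rho\zeta)\dg(\zeta).
\]
They are symmetric, preserve monotonicity, and satisfy $T_\rho T_{\rho'}=T_{\rho\rho'}$.

\begin{Definition}
For $t>0$, $\eta_\psi(t)$ is the least $\eta\ge0$ such that $e_\psi(f(t))\le\eta\,e_\psi(f_0)$ for all solutions of \eqref{FP} with $e_\psi(f_0)<\infty$. For $0<\rho<1$, $\Lambda_\psi(\rho)$ is the least $\Lambda\ge0$ such that
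\[
 \int\psi(T_\rho w)\dg\le\Lambda\int\psi(w)\dg
\]
for all $w$ with $\int w\dg=1$ and $\int\psi(w)\dg<\infty$. For $\rho\ge1$ we set $\Lambda_\psi(\rho):=1$.
\end{Definition}

Jensen's inequality gives $\Lambda_\psi\le1$. Moreover $\Lambda_\psi(\rho\rho')\le\Lambda_\psi(\rho)\Lambda_\psi(\rho')$ for $\rho,\rho'<1$, so $\Lambda_\psi$ is non-decreasing.

For a function $u$ on a probability space, $u^*$ denotes the non-decreasing function on $(\R,\gamma)$ with the same distribution. For integrable $u$ and $w$ we write $u\prec w$ if they have the same mean and
\[
 \int_s^\infty u^*\dg\le\int_s^\infty w^*\dg\qquad\forall s\in\R .
\]
By the theorem of Hardy, Littlewood and P\'olya, this implies $\int\psi(u^*)\dg\le\int\psi(w^*)\dg$ for every generating function. We shall also need the Neyman-Pearson lemma in the following form.

\begin{Lemma}\label{NP}
Let $M$ be a random variable with law $\mathcal N(0,\delta^2)$, $\delta>0$, and let $F$ be an event. Then
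$\Ex[e^{M-\delta^2/2}\one_F]\le\Phi(\Phi^{-1}(\Prob(F))+\delta)$.
\end{Lemma}
\begin{proof}
The left hand side does not decrease if $F$ is replaced by the event $\{M>s\}$ of the same probability. For this event equality holds.
\end{proof}

\section{Comparison with a one-dimensional equation}\label{sec:comp}

Let $\pi$ be a probability measure on $\R^d$ with a density, and let $\sP$ be a Markov kernel that preserves $\pi$. We consider two conditions, with constants $\vartheta,\ell>0$. They are required for all Borel sets $B$, with $B^r$ denoting the closed $r$-neighbourhood of $B$:
\begin{align}
 \Phi^{-1}(\pi(B^r))&\ge\Phi^{-1}(\pi(B))+\vartheta r\qquad\forall r>0,\tag{I}\\
 \sP\one_B(x')&\le\Phi\big(\Phi^{-1}(\sP\one_B(x))+\ell|x-x'|\big)\qquad\forall x,x'\in\R^d.\tag{L}
\end{align}
For the standard Gaussian, (I) with $\vartheta=1$ is the Gaussian isoperimetric inequality.

\begin{Proposition}\label{comparison}
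Assume {\rm(I)} and {\rm(L)}, and define $\rho\in(0,1)$ by $\rho/\bar\rho=\ell/\vartheta$. Let $u_0\in L^1(\pi)$, and let $u$ be the density of $(u_0\pi)\sP$ with respect to $\pi$. Then $u\prec T_\rho u_0^*$.
\end{Proposition}

For $\sP=T_\rho$ this is a form of Borell's noise stability theorem \cite{Bo}; see \cite{Le} for extensions. Bounds of type (L) for diffusion semigroups go back to \cite{BL,BGL}. We include a proof, since we need kernels that are neither symmetric nor Gaussian.

\begin{proof}
Fix $s\in\R$ and a set $B$ with $\pi(B)=\Phi(-s)$. By (L), the function $G:=\Phi^{-1}(\sP\one_B)$ is finite and $\ell$-Lipschitz. Hence $\{G\le b\}^r\subset\{G\le b+\ell r\}$ for all $b$, and (I) yields $G^*(x+\vartheta r)\le G^*(x)+\ell r$. So $G^*$ is Lipschitz with constant $\rho/\bar\rho$. We compare $\Phi(G^*)$ with
\[
 g_s(x):=T_\rho\one_{(s,\infty)}(x)=\Phi\Big(\frac{\rho x-s}{\bar\rho}\Big).
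\]
Both functions have mean $\Phi(-s)$. The continuous, non-decreasing function $(\rho x-s)/\bar\rho-G^*(x)$ therefore vanishes at some $x_0$, and
$(u_0^*-u_0^*(x_0))(g_s-\Phi(G^*))\ge0$ on $\R$. Together with the Hardy-Littlewood rearrangement inequality this gives
\[
 \int_Bu\,d\pi=\int u_0\,\Phi(G)\,d\pi\le\int u_0^*\,\Phi(G^*)\dg\le\int u_0^*\,g_s\dg=\int_s^\infty T_\rho u_0^*\dg .
\]
The supremum of the left hand side over $B$ is $\int_s^\infty u^*\dg$, and $T_\rho u_0^*$ is non-decreasing.
\end{proof}

\begin{Theorem}\label{reduction}
Assume condition (A). For every generating function $\psi$ and every $t>0$,
\[
 \eta_\psi(t)=\Lambda_\psi(h(t)).
\]
\end{Theorem}
\begin{proof}
Write $h=h(t)$. By \eqref{kernel}, the density of $\sP_t(x',\cdot)$ with respect to $\sP_t(x,\cdot)$ has the form $e^{M-\delta^2/2}$ of Lemma \ref{NP}, with
\[
 \delta=\big|(\Id-AA^T)^{-1/2}A(x'-x)\big|\le\frac h{\sqrt{1-h^2}}\,|x'-x| .
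\]
The last step uses the singular value decomposition of $A$. So Proposition \ref{comparison} applies with $\rho=h$, and $\eta_\psi(t)\le\Lambda_\psi(h)$.

Conversely, choose unit vectors $e,e'$ with $Ae=he'$. For the stationary process, the law of $e\cdot X_0$ given $X_t=y$ is $\mathcal N(h\,e'\cdot y,1-h^2)$. Hence, for any $w\in L^1(\gamma)$,
\begin{equation}\label{1Dsol}
 f_0(x)=w(e\cdot x)f_\infty(x)\qquad\text{implies}\qquad f(t,y)=(T_hw)(e'\cdot y)f_\infty(y).
\end{equation}
This proves $\eta_\psi(t)\ge\Lambda_\psi(h)$.
\end{proof}

\section{Admissible entropies, optimal constant}\label{sec:adm}

\begin{Theorem}\label{admthm}
Assume condition (A), and let $t>0$.
\begin{itemize}
\item[(i)] If $\psi$ is admissible, then $\eta_\psi(t)=h(t)^2$. In particular, the best constant in \eqref{AEest} is $\sup_{t\ge0}e^{2\mu t}h(t)^2$.
\item[(ii)] Let $\psi\in C^4(\R^+)$ be a generating function and $m>0$. Suppose that
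\begin{equation}\label{massm}
 e_\psi(f(t))-\psi(m)\le h(t)^2\big(e_\psi(f_0)-\psi(m)\big)
\end{equation}
for all $f_0\ge0$ of mass $m$. Then the inequality in \eqref{adm} holds at the point $m$.
\end{itemize}
\end{Theorem}

If $\psi$ is admissible, so is $s\mapsto\psi(ms)-\psi(m)-m\psi'(m)(s-1)$. Thus, for $\psi\in C(\R_0^+)\cap C^4(\R^+)$ with $\psi''>0$, admissibility is equivalent to the validity of \eqref{massm} for all masses. The quadratic case of (i) is due to \cite{ASS}. The upper bound in (i) could also be derived from the second quantisation structure described in \cite{CG,ASS}.

\begin{proof}
Let $p_\eps(x):=\eps x+a\eps^2(x^2-1)$ with $a\in\R$. Then $T_\rho p_\eps=p_{\rho\eps}$. The second, third and fourth moments of $p_\eps$ are $\eps^2+2a^2\eps^4$, $6a\eps^4+O(\eps^6)$ and $3\eps^4+O(\eps^6)$. Let $\tilde p_\eps$ be the function $p_\eps\one_{\{|x|\le\eps^{-1/2}\}}$ minus its mean. We have $\|\tilde p_\eps\|_\infty\to0$ and $\|\tilde p_\eps-p_\eps\|_{L^4(\gamma)}=O(\eps^5)$, and $T_\rho$ does not increase these norms. So Taylor's formula gives, for $0<\rho\le1$,
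\begin{equation}\label{taylor}
 \int\psi(m+T_\rho\tilde p_\eps)\dg-\psi(m)=\tfrac12\psi''(m)(\rho\eps)^2+J(a)(\rho\eps)^4+o(\eps^4),
\end{equation}
where $J(a):=\psi''(m)a^2+\psi'''(m)a+\frac18\psi^{IV}(m)$.

(i) The classical entropy method \cite{BE,AMTU} for $\partial_tg=\partial_x(\partial_xg+xg)$ shows that admissible entropies decay at least by the factor $e^{-2t}$. This means $\Lambda_\psi(\rho)\le\rho^2$. The leading term of \eqref{taylor} with $m=1$ gives the reverse inequality. Now apply Theorem \ref{reduction}.

(ii) Use \eqref{1Dsol} with $w=m+\tilde p_\eps$. The terms of order $\eps^2$ in \eqref{massm} cancel, and we obtain $h^4J(a)\le h^2J(a)$. Since $0<h<1$, we have $J(a)\ge0$ for all $a$. So the discriminant of $J$ is non-positive, which is the claim.
\end{proof}

\section{General convex entropies, explicit decay estimate}\label{sec:general}

From now on $\psi$ is an arbitrary generating function. We put $N(z):=\psi(1+z)$ and $\br x:=1+|x|$. Since $N$ is convex and $N(0)=0$, both $N(z)$ and $N(z)/|z|$ are non-decreasing in $|z|$ on each half-line. We rewrite \eqref{Edef} as
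\begin{equation}\label{EN}
 \E(a,R)=N\big(-a(1-S_R^{-1})\big)+(1-S_R^{-1})\,\frac{N(a(S_R-1))}{S_R-1}.
\end{equation}
Hence $\E(a,R)$ is non-decreasing in $R$.

\begin{Definition}\label{omegadef}
For $0<\lambda<1$, $\omega_\psi(\lambda)$ is the least $\omega\ge0$ such that
\[
 \E(a,\lambda R)\le\omega\,\E(a,R)\qquad\text{whenever }\E(a,R)<\infty .
\]
For $\lambda\ge1$ we set $\omega_\psi(\lambda):=1$.
\end{Definition}

Like $\Lambda_\psi$, this modulus is non-decreasing, bounded by $1$, and submultiplicative on $(0,1)$. In view of Theorem \ref{reduction}, the following result is \eqref{mainintro}.

\begin{Theorem}\label{main}
There is an absolute constant $c_0>1$ such that, for every generating function $\psi$ and all $\rho\in(0,1)$,
\begin{equation}\label{mainest}
 \tfrac12\,\omega_\psi(\rho/c_0)\le\Lambda_\psi(\rho)\le c_0\int_\R\omega_\psi\big(c_0\rho\br\zeta^2\big)\dg(\zeta).
\end{equation}
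\end{Theorem}

In particular, $\Lambda_\psi\asymp\omega_\psi$ whenever $\omega_\psi(2\lambda)\lesssim\omega_\psi(\lambda)$. We prove the upper bound here and the lower bound in \S\ref{sec:sharp}. The main difficulty is that $N$ need not satisfy a doubling condition. So constants cannot be moved out of the argument of $N$, and errors have to be absorbed by the part of the initial state that has the opposite sign.

\begin{proof}[Proof of the upper bound]
We write $\omega=\omega_\psi$. It suffices to consider $\rho\le\rho_0$ for a small absolute constant $\rho_0\le1/2000$; for larger $\rho$ the bound is trivial once $c_0\ge1/\rho_0$. Let $v\not\equiv0$ satisfy $\int v\dg=0$ and $E:=\int N(v)\dg<\infty$, and let $v_\pm\ge0$ be its positive and negative parts. Replacing $(N,v)$ by $(N(m\,\cdot),v/m)$ with $m\neq0$ changes neither $E$ nor $\omega$. We may therefore assume $\int v_\pm\dg=1$, and by symmetry it suffices to show
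\begin{equation}\label{goal}
 \int N\big((T_\rho v)_+\big)\dg\lesssim E\,\Omega,\qquad \Omega:=\int\omega_\zeta\dg(\zeta),\quad \omega_\zeta:=\omega(c_*\rho\br\zeta^2).
\end{equation}
Here $c_*$ is a large absolute constant, and all implied constants in this proof are absolute.

\medskip\noindent
\underline{Step 1 (the kernel):} We have $T_\rho v(y)=\int k(x,y)v(x)\dg(x)$ with
\[
 k=\frac1{\bar\rho}\exp\Big(\frac{y^2}2-\frac{(y-\rho x)^2}{2\bar\rho^2}\Big)
  =\frac1{\bar\rho}\exp\Big(\frac{2\rho xy-\rho^2x^2-\rho^2y^2}{2\bar\rho^2}\Big).
\]
These two expressions give, respectively,
\begin{align}
 &e^{-(|y|+\rho|x|)^2}\le k\le2e^{y^2/2},\label{k1}\\
 &|k-1|\le2\rho\br x\br y\qquad\text{if }\rho\br x\br y\le\tfrac1{100}.\label{k2}
\end{align}
Under the probability measure $k\dg(x)\dg(y)$, the variables $x$ and $\zeta:=(y-\rho x)/\bar\rho$ are independent and standard normal. Also $\br y\le\rho\br x+\br\zeta$. We note that
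\begin{equation}\label{obs}
 s\ge\max\Big\{\br x,\frac1{100\rho\br y}\Big\}\qquad\text{implies}\qquad\frac{\br y}s\le400\rho\br\zeta^2 .
\end{equation}
Indeed, if $\rho s\ge1$, then $\br y/s\le\rho+\rho\br\zeta$. Otherwise $\br y\le2\br\zeta$, and $\br y/s\le100\rho\br y^2$.

\medskip\noindent
\underline{Step 2 (consequences of finite entropy):} Let $\E_\pm(R):=\E(\pm1,R)$. For $0<z\le\frac12$ we have $S_z-1\ge z$, $S_z\le3$ and $1-S_{2z}^{-1}\ge z$. So \eqref{EN} gives
\begin{equation}\label{small}
 N(z)\le3\,\E_\pm(2z),\qquad 0<z\le\tfrac12 .
\end{equation}
By Jensen's inequality $N(1)+N(-1)\le E$. Hence $\E_\pm(R)\le E$ whenever $S_R\le2$, in particular for $R=\frac25$.

Define $X_\pm:=\{x\,|\,v_\pm(x)>e^{x^2/4}\}$. Distinguishing $|x|\le3$ and $|x|>3$, one checks that $S_{\br x/10}\le\max\{2,e^{x^2/4}\}$. Therefore $\E_\pm(\br x/10)\le E+N(v(x))/v_\pm(x)$ on $X_\pm$, and
\begin{equation}\label{moment}
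 \int_{X_\pm}v_\pm(x)\,\E_\pm(\br x/10)\dg(x)\le2E .
\end{equation}
Outside $X_\pm$ we have the Gaussian bounds
\begin{equation}\label{tail}
 \int_{X_\pm^c}v_\pm\br x\dg\lesssim1,\qquad
 \int_{X_\pm^c\cap\{\br x>L\}}v_\pm\dg\le2e^{-L^2/5}\quad\text{for }L\ge10 .
\end{equation}

\medskip\noindent
\underline{Step 3 (splitting):} Fix $q>1$ with $\int_{\{\br x>q\}}v_-\dg=\frac1{10}$. For $y\in\R$ put
\[
 L:=\max\Big\{q,\ 1000\br y,\ \frac1{100\rho\br y}\Big\},\qquad I:=\{x\,|\,\br x\le L\},\qquad r:=\br y+\rho q\le\frac L{500}.
\]
We write $T_\rho v_+(y)=G_1+G_2+G_3$, where the three terms are the integrals of $kv_+$ over $I$, over $I^c\setminus X_+$, and over $I^c\cap X_+$. Let $H:=T_\rho v_-(y)$. By \eqref{k1} and \eqref{tail},
\begin{equation}\label{absorb}
 H\ge\tfrac9{10}e^{-r^2},\qquad G_2\le4e^{-L^2/6}\le\tfrac12e^{-r^2}.
\end{equation}
Put $z:=(G_1+G_2-H)_+$. Then $(T_\rho v(y))_+\le z+G_3\le Z:=2e^{y^2/2}$. The difference quotients of $N$ on $[0,Z]$ are at most $N(2Z)/Z$. Since $2Z\le S_{2\br y}-1$, \eqref{EN} shows that $N(2Z)/Z\le4\,\E_+(2\br y)$. Thus
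\begin{equation}\label{split}
 N\big((T_\rho v(y))_+\big)\le N(z)+4G_3\,\E_+(2\br y).
\end{equation}
For almost every $x\in I^c\cap X_+$, Definition \ref{omegadef} and \eqref{obs} with $s=\br x$ give
\[
 \E_+(2\br y)\le\omega\big(20\br y/\br x\big)\,\E_+(\br x/10)\le\omega_\zeta\,\E_+(\br x/10).
\]
By \eqref{moment} and the independence of $x$ and $\zeta$, the last term in \eqref{split} has an integral of at most $8E\Omega$. It remains to estimate $N(z)$. We distinguish which of the three numbers in the definition of $L$ is the largest.

\medskip\noindent
\underline{Step 4 (the cases $L=q$ and $L=1000\br y$):} We claim that in both cases
\begin{equation}\label{star}
 N(z)\le\int\big(N(v_+(x))+80E\,v_+(x)\big)\,\omega_\zeta\,k\dg(x).
\end{equation}
The right hand side has a $\gamma$-integral in $y$ of at most $81E\Omega$. We shall use Jensen's inequality in the form
\begin{equation}\label{jensen}
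 N(G_1)\le\int_IN(v_+)\,k\dg(x)<\infty .
\end{equation}

Let $L=1000\br y$. For $x\in I$ we have $\br y\le\frac12\br y+\br\zeta$, and hence $1\le10^5\rho\br y^2\le4\cdot10^5\rho\br\zeta^2$. So $\omega_\zeta=1$ on $I$. Since $z\le G_1$ by \eqref{absorb}, \eqref{star} follows from \eqref{jensen}.

Let $L=q$. Then $q\ge1000$, and by \eqref{tail} the set $X_-\cap\{\br x>q\}$ carries at least the mass $\frac1{20}$ of $v_-$. So \eqref{moment} gives $\E_-(q/10)\le40E$. Next, $G_1/S_{2r}\le Z/S_{2r}\le\frac25e^{-r^2}$, and \eqref{absorb} yields $z\le G_1(1-S_{2r}^{-1})$. With $R:=q/20\ge2r$, \eqref{EN} then implies
\[
 N(z)\le\E(-G_1,2r)\le\omega(40r/q)\,\E(-G_1,R),
\]
where the finiteness of $\E(-G_1,R)$ follows from the next estimate. As $G_1\le Z\le S_{2R}/S_R$, we have $G_1(S_R-1)\le S_{2R}-1$. Therefore
\[
 \E(-G_1,R)\le N(G_1)+G_1\,\frac{N(-(S_{2R}-1))}{S_{2R}-1}\le N(G_1)+2G_1\,\E_-(2R)\le N(G_1)+80E\,G_1 .
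\]
For $x\in I$, \eqref{obs} with $s=q$ gives $r/q\le401\rho\br\zeta^2$, i.e.\ $\omega(40r/q)\le\omega_\zeta$. Inserting \eqref{jensen} and $G_1=\int_Ikv_+\dg$ proves \eqref{star}.

\medskip\noindent
\underline{Step 5 (the case $L=1/(100\delta)$ with $\delta:=\rho\br y$):} Here $L^2\ge1000\br yL=10/\rho$, so that $\delta\le\sqrt{\rho_0}$ is small. Since $v$ has mean zero, $\int_Iv\dg\le\int_{I^c}v_-\dg$. With \eqref{k2} we obtain
\[
 G_1-H\le\int_Ikv\dg\le2\delta\int_I|v|\br x\dg+\int_{I^c}v_-\dg .
\]
By \eqref{tail} and \eqref{absorb}, the contributions of $v_\pm$ on $X_\pm^c$ and the term $G_2$ add up to at most $c_1\delta$, with an absolute constant $c_1$. Hence $z\le c_1\delta+z^++z^-+z^\infty$, where
\[
 z^\pm:=2\delta\int_{I\cap X_\pm}v_\pm\br x\dg,\qquad z^\infty:=\int_{I^c\cap X_-}v_-\dg\le\tfrac1{10}.
\]
We estimate each of the four terms with \eqref{small}. Choosing $\rho_0$ such that $20c_1\sqrt{\rho_0}\le1$, we get
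\[
 N(4c_1\delta)\le3\,\E_+(8c_1\delta)\le3\,\omega(20c_1\delta)\,\E_+(\tfrac25)\le3\,\omega(20c_1\delta)E .
\]
Jensen's inequality for the measures $v_\pm\gamma$, together with \eqref{moment}, gives
\[
 N(4z^\pm)\le\int_{I\cap X_\pm}v_\pm N(8\delta\br x)\dg\le3\int_{I\cap X_\pm}v_\pm\,\E_\pm(16\delta\br x)\dg\le6\,\omega(160\delta)E .
\]
Finally, $\E_-(1)\le\omega(10/L)\,\E_-(\br x/10)$ for almost every $x\in I^c\cap X_-$. So, again by \eqref{moment},
\[
 N(4z^\infty)\le8z^\infty N(\tfrac12)\le24z^\infty\E_-(1)\le48\,\omega(1000\delta)E .
\]
By convexity, $N(z)\lesssim E\,\omega(c_*\rho\br y)$, and the $\gamma$-integral of this bound is at most $E\Omega$. This completes the proof of \eqref{goal}.
\end{proof}

\section{Sharp decay rates}\label{sec:sharp}

The lower bound in Theorem \ref{main} comes from step functions. For $R>0$ define $\tau_R>0$ by $\Phi(-\tau_R)=1/(1+S_R)$, and let
\[
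 w_R(x):=\begin{cases}S_R-1,&x>\tau_R,\\ S_R^{-1}-1,&x\le\tau_R.\end{cases}
\]
Then $w_R$ has mean zero, and
\begin{equation}\label{stepentropy}
 \int N(aw_R)\dg=\frac{S_R}{1+S_R}\,\E(a,R).
\end{equation}
The next lemma says that $T_\rho w_R$ dominates a step function of the same family, located at a distance of order $\rho R$. Its proof is a computation with Gaussian half-lines and is given in the appendix.

\begin{Lemma}\label{steplemma}
There is an absolute constant $c_2>1$ such that, for $0<\rho<1$ and $0<r\le\rho R/c_2$,
\[
 \int_{\tau_r}^\infty T_\rho w_R\dg\ge\int_{\tau_r}^\infty w_r\dg .
\]
\end{Lemma}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
We may assume $c_0\ge c_2$. Let $\E(a,R)<\infty$ and $r:=\rho R/c_0$. Averaging $T_\rho w_R$ over the two half-lines bounded by $\tau_r$ produces $\beta w_r$, where $\beta\ge1$ by Lemma \ref{steplemma}. Jensen's inequality and \eqref{stepentropy} yield
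\[
 \tfrac12\E(a,r)\le\int N(a\beta w_r)\dg\le\int N(aT_\rho w_R)\dg\le\Lambda_\psi(\rho)\,\E(a,R).\qedhere
\]
\end{proof}

Since $\omega_\psi$ is monotone and submultiplicative, the \emph{index}
\[
 \kappa_\psi:=\lim_{\lambda\to0}\frac{\ln\omega_\psi(\lambda)}{\ln\lambda}\in[0,\infty]
\]
exists by Fekete's lemma. It is the supremum of all $\kappa\ge0$ with $\omega_\psi(\lambda)\lesssim\lambda^\kappa$.

\begin{Theorem}\label{rate}
Assume condition (A), and let $\psi$ be any generating function.
\begin{itemize}
\item[(i)] For $\kappa>0$, the estimate
\begin{equation}\label{kappadecay}
 e_\psi(f(t))\le c\,h(t)^\kappa e_\psi(f_0),\qquad t\ge0,
\end{equation}
holds for some $c$ and all solutions if and only if, for some $c'$,
\begin{equation}\label{criterion}
 \E(a,r)\le c'\Big(\frac rR\Big)^{\kappa}\E(a,R)\qquad\forall\,a\in\R,\ 0<r<R .
\end{equation}
\item[(ii)] We have $\eta_\psi(t)\ge h(t)^{\kappa_\psi}$ for all $t>0$, and
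\[
 \lim_{t\to\infty}-\frac1t\ln\eta_\psi(t)=\kappa_\psi\,\mu .
\]
In particular, either the entropy decays exponentially with the sharp rate $\kappa_\psi\mu>0$, or $\eta_\psi(t)=1$ for all $t>0$.
\end{itemize}
\end{Theorem}
\begin{proof}
(i) By Theorem \ref{reduction}, \eqref{kappadecay} means $\Lambda_\psi(\rho)\lesssim\rho^\kappa$. Condition \eqref{criterion} means $\omega_\psi(\lambda)\lesssim\lambda^\kappa$. These are equivalent by \eqref{mainest}.

(ii) For $j\ge1$ we have $\Lambda_\psi(\rho)^j\ge\Lambda_\psi(\rho^j)\ge\frac12\omega_\psi(\rho^j/c_0)$. Taking $j$-th roots and letting $j\to\infty$ gives $\Lambda_\psi(\rho)\ge\rho^{\kappa_\psi}$. On the other hand, (i) applies to every $\kappa\in(0,\kappa_\psi)$. The limit now follows from \eqref{hasym}.
\end{proof}

For non-defective $C$, the estimate \eqref{AEest} is thus equivalent to \eqref{criterion} with $\kappa=2$. For most entropies of interest, this criterion reduces to a growth condition. We call a positive function $g$ \emph{almost increasing} if $g(s)\lesssim g(s')$ for $s\le s'$.

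\begin{Corollary}\label{explicit}
Assume condition (A). Let $\psi$ be finite on $[0,\infty)$ and infinite on $(-\infty,0)$, with $\psi(s)\asymp(s-1)^2$ near $s=1$. Then \eqref{kappadecay} holds if and only if $\kappa\le2$ and
\[
 s\mapsto\frac{\psi(s)}{s(\ln s)^{\kappa/2}}\quad\text{is almost increasing on }[2,\infty).
\]
\end{Corollary}
\begin{proof}
Let $\theta(b):=N(b)/|b|$, $\theta(0):=0$, and $b_R:=a(S_R-1)$. We have $\theta(b)\asymp|b|$ on $[-1,2]$. The number $\E(a,R)=N(-b_R/S_R)+N(b_R)/S_R$ is finite exactly if $-1\le b_R\le S_R$. In that case $\theta(-b_R/S_R)\lesssim\min\{1,|b_R|\}\lesssim\theta(b_R)$, so that
\begin{equation}\label{Easym}
 \E(a,R)\asymp|a|\,(1-S_R^{-1})\,\theta(b_R).
\end{equation}

Take $a=1$. Then $\E(1,R)\asymp R^2$ for small $R$. For $S_R\ge2$ we have $\E(1,R)\asymp\psi(S_R)/S_R$ and $\ln S_R\asymp R^2$. So \eqref{criterion} implies both conditions.

Conversely, assume them, and let $a\ne0$, $r<R$ and $\E(a,R)<\infty$. We may split $[r,R]$ at the point where $b=2$. So it suffices to treat the cases $|b_R|\le2$ and $b_r\ge2$. In the first case, \eqref{Easym} reads $\E(a,s)\asymp a^2\sinh^2\frac{s+s^2}2$ for $s\le R$. Since $s^{-1}\sinh\frac{s+s^2}2$ is increasing, \eqref{criterion} holds with the exponent $2\ge\kappa$.

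In the second case $2\le b_r\le S_r$ and $b_R/b_r\ge S_R/S_r$. Hence $\ln b_r/\ln b_R\le\ln S_r/\ln S_R\lesssim(r/R)^2$, and
\[
 \frac{\E(a,r)}{\E(a,R)}\lesssim\frac{\theta(b_r)}{\theta(b_R)}\lesssim\Big(\frac{\ln b_r}{\ln b_R}\Big)^{\kappa/2}\lesssim\Big(\frac rR\Big)^\kappa.\qedhere
\]
\end{proof}

\noindent\textbf{Examples:}
\begin{itemize}
\item[(i)] Let $\psi(s)=s^p-1-p(s-1)$ for $s\ge0$. For $1<p\le2$ we have $\eta_\psi=h^2$. For $p>2$, \eqref{adm} fails at $s=1$. So Theorem \ref{admthm}(ii) and Corollary \ref{explicit} give $h(t)^2<\eta_\psi(t)\le c_ph(t)^2$ for all $t>0$. A bound $c\,h(t)^2$ also holds for $\psi(s)=e^{s-1}-s$, $s\ge0$.
\item[(ii)] In the setting of Corollary \ref{explicit}, let $\psi(s)\asymp s(\ln s)^\beta$ for large $s$, with $\beta>0$. Then $\eta_\psi(t)\asymp h(t)^{2\min\{1,\beta\}}$. So every rate in $(0,2\mu]$ is the sharp rate of some entropy. If $\psi(s)\asymp s\ln\ln s$ for large $s$, then $\eta_\psi\equiv1$.
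\item[(iii)] Let $\psi\not\equiv0$ be finite on $\R^+$ with $0<\lim_{s\to\infty}\psi(s)/s<\infty$. This covers the total variation and Hellinger distances and the reversed logarithmic entropy. Then $\E(\frac12,R)$ has a finite positive limit as $R\to\infty$. Hence $\omega_\psi\equiv1$ and $\eta_\psi\equiv1$.
\item[(iv)] The behaviour at $s=0$ matters as well. Let $\psi(s)=s\ln s-s+1+(s-1)^2/s$. For each fixed $\lambda\in(0,1]$ we have $\E(1-R^{-3},\lambda R)\sim R^3$ as $R\to\infty$. So $\eta_\psi\equiv1$, although $\psi(s)\sim s\ln s$ at infinity.
\item[(v)] The index can exceed $2$. For $\psi(s)=|s-1|^p$ on $\R$ with $p>1$, $\E(a,R)$ is comparable to $|a|^pR^p$ for $R\le1$ and to $|a|^pS_R^{p-1}$ for $R\ge1$. Thus $\eta_\psi\asymp h^p$.
\end{itemize}

\medskip
We close this section with the question raised at the end of \S6 in \cite{AE}. Let the eigenvalues of $C$ with real part $\mu$ be non-defective, and recall that $K=\Id$. By Lemma 4.3 of \cite{AE} there are matrices $P=P^T>0$ with $C^TP+PC\ge2\mu P$. For any of them, Theorem 4.6 there gives
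\begin{equation}\label{Pest}
 e_\psi(f(t))\le\frac{e^{-2\mu t}}{2\lambda_P}\int\psi''(u_0)\,\nabla u_0^TP\nabla u_0\,f_\infty\,dx,\qquad u_0:=\frac{f_0}{f_\infty},
\end{equation}
where $\lambda_P$ is the smallest eigenvalue of $P$. The question is whether $P$ can always be chosen such that one solution shows the sharpness of both the constant and the rate. For $d=2$ this is shown in \cite{AE}.

\begin{Proposition}
Let $\psi$ be logarithmic or quadratic. In any dimension there are such a matrix $P$ and a solution for which \eqref{Pest} is an equality at $t=0$ and $e_\psi(f(t))\gtrsim e^{-2\mu t}$.
\end{Proposition}
\begin{proof}
Take any such matrix $P_1$, and let $\Pi$ be the spectral projection of $C$ for the eigenvalues with real part $\mu$. As $\Pi$ commutes with $C$,
\[
 P:=\eps\,\Pi^TP_1\Pi+(\Id-\Pi)^TP_1(\Id-\Pi)>0
\]
satisfies the same matrix inequality for every $\eps>0$. We have $\lambda_P\le\eps\|P_1\|_2$, whereas $\xi^TP\xi\ge\lambda_{P_1}|\xi|^2$ on $\ker\Pi$. So for small $\eps$, an eigenvector $\xi$ for $\lambda_P$ has $\Pi\xi\ne0$, and $|e^{-Ct}\xi|\gtrsim e^{-\mu t}$.

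For $\psi(s)=s\ln s-s+1$ take $f_0=f_\infty(\cdot-\xi)$. Then $e_\psi(f(t))=\frac12|e^{-Ct}\xi|^2$, and the integral in \eqref{Pest} equals $\xi^TP\xi=\lambda_P|\xi|^2$. For $\psi(s)=(s-1)^2$ on $\R$ take $f_0=(1+\xi\cdot x)f_\infty$, which doubles both quantities.
\end{proof}

\section{Kinetic Fokker-Planck equations with non-quadratic potential}\label{sec:kin}

Proposition \ref{comparison} does not require a linear drift. We apply it to
\begin{equation}\label{kinFP}
 \partial_tf+v\cdot\nabla_xf-\nabla V\cdot\nabla_vf=\nu\div_v(vf)+\sigma\Delta_vf,\qquad x,v\in\R^n,
\end{equation}
with $\nu,\sigma>0$. The normalised steady state $f_\infty$ is proportional to $\exp(-\frac\nu\sigma[V(x)+\frac{|v|^2}2])$. Solutions are given by the transition kernels $\sP_t$ of the process $\Xi=(X,Y)$,
\[
 dX=Y\,dt,\qquad dY=-\nabla V(X)\,dt-\nu Y\,dt+\sqrt{2\sigma}\,dW .
\]
We assume that $V\in C^2(\R^n)$ has a bounded Hessian and that $\pi=f_\infty\,dx\,dv$ satisfies (I) for some $\vartheta>0$. By \cite{BL}, a measure with a Hessian bound of this kind satisfies (I) as soon as it satisfies a logarithmic Sobolev inequality. This includes uniformly convex $V$.

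\begin{Theorem}\label{kinthm}
There are $\alpha,c>0$ such that, for every generating function $\psi$ and every solution of \eqref{kinFP} with unit mass and finite entropy,
\begin{equation}\label{kinest}
 e_\psi(f(t))\le\Lambda_\psi(ce^{-\alpha t})\,e_\psi(f_0),\qquad t\ge0 .
\end{equation}
One may take any $\alpha>0$ for which there is a constant matrix $P=P^T>0$ with
\begin{equation}\label{QP}
 Q(x)P+PQ(x)^T\ge2\alpha P\quad\forall x\in\R^n,\qquad Q(x):=\begin{pmatrix}0&\Id\\-\nabla^2V(x)&\nu\Id\end{pmatrix}.
\end{equation}
In particular, \eqref{criterion} implies $e_\psi(f(t))\lesssim e^{-\kappa\alpha t}e_\psi(f_0)$.
\end{Theorem}

Condition \eqref{QP} is the one verified in \S7 of \cite{AE}. So Theorem 7.4 of that paper extends, with the same rate, to all entropies that satisfy \eqref{criterion} with $\kappa=2$, and to initial states that merely have finite entropy. For the logarithmic entropy, exponential decay under the above hypotheses is due to Villani \cite{Vi}. Rates with the optimal scaling for convex potentials were obtained in \cite{Lu,LL}. We do not improve these rates; what is new here is the range of entropies.

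\begin{proof}
\underline{Step 1 (condition (L) at time $1$):} We use the coupling of Guillin and Wang \cite{GW}. Let $\Xi$ start at $\xi$, and let $\xi'\ne\xi$. Let $\chi$ be the cubic polynomial with $(\chi,\dot\chi)(0)=\xi'-\xi$ and $(\chi,\dot\chi)(1)=0$. The process $(X+\chi,Y+\dot\chi)$ starts at $\xi'$ and coincides with $\Xi$ at time $1$. It solves the same equation with $dW$ replaced by $dW+U\,dt$, where
\[
 \sqrt{2\sigma}\,U=\ddot\chi+\nu\dot\chi+\nabla V(X+\chi)-\nabla V(X).
\]
Since $\nabla^2V$ is bounded, $|U|\le\delta:=\ell|\xi-\xi'|$ on $[0,1]$, with a deterministic constant $\ell$. Put $M_0:=-\int_0^1U\cdot dW$ and $\Theta:=\int_0^1|U|^2dt\le\delta^2$. Girsanov's theorem gives
\[
 \sP_1\one_B(\xi')=\Ex\big[e^{M_0-\Theta/2}\one_B(\Xi_1)\big]=\Ex\big[e^{M-\delta^2/2}\one_B(\Xi_1)\big].
\]
Here $M:=M_0+\sqrt{\delta^2-\Theta}\,\zeta$, with a standard normal variable $\zeta$ independent of $W$. For all $s\in\R$ we have $\Ex e^{sM}=e^{s^2\delta^2/2}\,\Ex e^{sM_0-s^2\Theta/2}=e^{s^2\delta^2/2}$. So $M$ has the law $\mathcal N(0,\delta^2)$, and Lemma \ref{NP} yields (L) for $\sP_1$.

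\medskip\noindent
\underline{Step 2 (iteration):} Let $u(t):=f(t)/f_\infty$. By Proposition \ref{comparison} there is $\rho_1<1$ with $u(j+1)\prec T_{\rho_1}u(j)^*$ for $j=0,1,\dots$ On non-decreasing functions, $T_\rho$ preserves the order $\prec$. Indeed, $\int_s^\infty T_\rho w\dg=\int wg_s\dg$, and $g_s$ is an average of functions $\one_{(s',\infty)}$. By induction, $u(j)\prec T_{\rho_1^j}u(0)^*$. The entropy is non-increasing in time by Jensen's inequality. So \eqref{kinest} holds with $e^{-\alpha}=\rho_1$ and $c=1/\rho_1$.

\medskip\noindent
\underline{Step 3 (explicit rate):} Assume \eqref{QP}. Let $\Xi,\Xi'$ start at $\xi,\xi'$ and be driven by the same Brownian motion. The vector $\Delta:=(X-X',Y'-Y)$ solves $\dot\Delta=-\bar Q\Delta$, where $\bar Q$ is the average of $Q$ over the segment between $X$ and $X'$. From \eqref{QP} we get $P^{-1}\bar Q+\bar Q^TP^{-1}\ge2\alpha P^{-1}$. Hence $\Delta^TP^{-1}\Delta$ decays with rate $2\alpha$, and $|\Xi_t-\Xi_t'|\le c_Pe^{-\alpha t}|\xi-\xi'|$ almost surely.

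For $\delta>0$, the map $s\mapsto\Phi(\Phi^{-1}(s)+\delta)$ is concave on $[0,1]$, since its derivative is $\exp(-\delta\Phi^{-1}(s)-\delta^2/2)$. We write $\sP_{t+1}\one_B(\xi')=\Ex[\sP_1\one_B(\Xi_t')]$ and apply Step 1 and Jensen's inequality. This shows that $\sP_{t+1}$ satisfies (L) with the constant $\ell c_Pe^{-\alpha t}$. Proposition \ref{comparison} now gives \eqref{kinest} for $t\ge1$. For $t<1$ it is trivial if $c\ge e^\alpha$.

The last assertion follows from Theorem \ref{main}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{steplemma}]
Write $S=S_R$, $\tau=\tau_R$ and $\tau'=\tau_r$. We have $R+R^2=\ln(\Phi(\tau)/\Phi(-\tau))\asymp\tau+\tau^2$, and hence $\tau_R\asymp R$ with absolute constants. Moreover $\int_{\tau'}^\infty w_r\dg=2\Phi(\tau')-1$. So it suffices to find an absolute constant $c_3\in(0,\frac14]$ such that $\tau'\le c_3\rho\tau$ implies
\[
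 J:=\int_{\tau'}^\infty T_\rho w_R\dg\ge2\Phi(\tau')-1 .
\]
Let $X,Y$ be jointly Gaussian standard normal variables with correlation $\rho$. From $w_R=(1-S^{-1})(\one_{(\tau,\infty)}/\Phi(-\tau)-1)$ we obtain
\[
 J=(1-S^{-1})\,\Delta,\qquad\Delta:=\Prob(Y>\tau'\,|\,X>\tau)-\Phi(-\tau').
\]

First let $\rho\tau\le4$. The derivative of $\Prob(X>\tau,Y>\tau')$ with respect to the correlation is the joint density at $(\tau,\tau')$ (Plackett's formula \cite{Pl}). Thus
\[
 \Delta=\frac{\varphi(\tau)}{\Phi(-\tau)}\int_0^\rho\varphi\Big(\frac{\tau'-s\tau}{\sqrt{1-s^2}}\Big)\frac{ds}{\sqrt{1-s^2}}\gtrsim(1+\tau)\rho ,
\]
because $|\tau'-s\tau|\le2$ for $s\le\rho/2$. Also $1-S^{-1}\ge2\Phi(\tau)-1\gtrsim\tau/(1+\tau)$. Hence $J\gtrsim\rho\tau$. For small $c_3$ this gives $J\ge\tau'\ge2\Phi(\tau')-1$.

Now let $b:=\rho\tau/4>1$, so that $\tau'\le b$. Then $\Prob(Y>\tau'\,|\,X>\tau)\ge\Phi(3b)$ and $S^{-1}\le2\Phi(-\tau)\le2\Phi(-3b)$. Therefore
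\[
 J\ge\Delta-S^{-1}\ge1-\Phi(-\tau')-3\Phi(-3b).
\]
Since $\Phi(-3b)\le e^{-4b^2}\Phi(-b)\le\frac13\Phi(-\tau')$, we conclude that $J\ge1-2\Phi(-\tau')=2\Phi(\tau')-1$.
\end{proof}

\end{document}
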